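\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Endpoint bounds on maximal Bochner--Riesz means]{Endpoint bounds on the maximal Bochner--Riesz means for elliptic operators}
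\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25, 42A20, 47F05}
\keywords{Maximal Bochner--Riesz means, critical order, Carleson's theorem, finite speed of propagation, restriction estimates, spectral clusters}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator with finite speed of propagation on a doubling space. We show that an $L^p$--$L^2$ restriction or spectral cluster estimate for $L$, $1<p<2$, implies that the maximal Bochner--Riesz operator of exactly the critical order maps $L^{p',1}$ to $L^{p'}$ and is bounded on $L^q$ for $2\le q<p'$. This reaches both endpoints left open by Chen, Lee, Sikora and Yan. For positive order, neither the order nor the space $L^{p',1}$ can be improved. The critical order is allowed to be zero, and then the result is a Carleson--Hunt theorem for the spectral projections of $L$.
\end{abstract}

\maketitle

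\section{Introduction}

The Bochner--Riesz mean $S_R^\alpha$ on $\RR^n$ is the Fourier multiplier operator with symbol $(1-|\xi|^2/R^2)_+^\alpha$. Its pointwise convergence is studied through $S_*^\alpha f=\sup_{R>0}|S^\alpha_Rf|$, and for $q\ge2$ the critical order for $L^q$ estimates is
\[
\alpha(q)=\max\Big\{n\Big|\frac1q-\frac12\Big|-\frac12,\ 0\Big\}.
\]
Boundedness of $S_*^\alpha$ on $L^q$ for $\alpha>\alpha(q)$ is due to Carbery \cite{Ca} in the plane, to Christ \cite{C1} for $q\ge q_n:=2(n+1)/(n-1)$, and to Lee \cite{Lee} in a larger range. A proof for all $2\le q<\infty$, by way of local smoothing, has been announced in a recent preprint of OpenAI; see the account in \cite[\S1.2]{Z}.

At a positive critical order $L^q$ boundedness fails, and the natural substitute is an estimate from the Lorentz space $L^{q,1}$ to $L^q$. For a single mean this was proved by Christ \cite{C2} when $q>q_n$ and by Tao \cite{T} when $q=q_n$. For the maximal operator it was proved by Lee, Rogers and Seeger \cite{LRS} in the open range $q>q_n$. When $n=1$ the critical order is zero, and the endpoint statement is the theorem of Carleson \cite{Car} and Hunt \cite{H}.

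\subsubsection*{Bochner--Riesz means for elliptic operators}
Let $(X,d,\mu)$ be a metric measure space in which the volumes $V(x,r)=\mu(B(x,r))$ are positive, finite and doubling:
\begin{equation}\label{doubling}
V(x,tr)\le Ct^nV(x,r),\qquad t\ge1 .
\end{equation}
Let $L\ge0$ be self-adjoint on $L^2(X)$, put $A=\sqrt L$, and let $E_A$ be the spectral measure of $A$. We always assume finite speed of propagation:
\begin{equation}\tag{FS}\label{FS}
\text{if $f=0$ off $Y$, then $\cos(tA)f=0$ off $\{x:d(x,Y)\le|t|\}$.}
\end{equation}
Set
\[
S_R^\alpha(L)=(1-L/R^2)_+^\alpha,\qquad S^0_R(L)=E_A[0,R),\qquad S_*^\alpha(L)f=\sup_{R>0}|S_R^\alpha(L)f| .
\]
Suprema and limits in $R$ are taken along a countable dense set. The choice of this set is immaterial, because $S_R^\alpha(L)f$ is left continuous in $R$ with values in $L^2$. The operators are extended from $L^2$ by density.

Chen, Lee, Sikora and Yan \cite[Theorems A and B]{CLSY} showed that an $L^p$--$L^2$ restriction or cluster estimate makes $S_*^\alpha(L)$ bounded on $L^q$ when
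\begin{equation}\label{old}
2\le q<p'\qquad\text{and}\qquad\alpha>\alpha(p).
\end{equation}
We treat the endpoints $q=p'$ and $\alpha=\alpha(p)$. Only one consequence of their hypotheses is needed, the \emph{local cluster estimate}
\begin{equation}\tag{$\mathrm{LC}^\alpha_p$}\label{LC}
\big\|E_A[\la,\la+1/r)\chi_{B(x,r)}\big\|_{p\to2}\le C(1+\la r)^\alpha V(x,r)^{\frac12-\frac1p}
\end{equation}
for all $x\in X$, $r>0$ and $\la\ge0$. Here $\alpha$ need not be related to $n$. For $2\le q\le p'$ write
\[
\theta_q=\frac{1/2-1/q}{1/p-1/2}\in[0,1].
\]

\begin{thmA}
Assume \eqref{doubling}, \eqref{FS} and \eqref{LC} for some $1\le p<2$ and $\alpha\ge0$.
\begin{itemize}
\item[(i)] For $2<q\le p'$, $q<\infty$, the operator $S_*^{\theta_q\alpha}(L)$ maps $L^{q,1}(X)$ to $L^q(X)$. In particular, if $p>1$,
\[
\|S_*^\alpha(L)f\|_{p'}\le C\|f\|_{L^{p',1}} .
\]
\item[(ii)] For $2\le q<p'$ the operator $S_*^\alpha(L)$ is bounded on $L^q(X)$.
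\end{itemize}
The corresponding means converge to $f$ almost everywhere as $R\to\infty$, for $f\in L^{q,1}$ in case \textup{(i)} and for $f\in L^q$ in case \textup{(ii)}.
\end{thmA}

For $\alpha=0$ this says that $\sup_R|E_A[0,R)f|$ is bounded on $L^q$, $2\le q<p'$, and that the spectral expansion of every $L^2$ function converges almost everywhere. The proof does not use the classical Carleson theorem, which is a special case.

\subsubsection*{Restriction and cluster estimates}
The restriction estimate used in \cite{CLSY} is
\begin{equation}\tag{$\mathrm R_p$}\label{Rp}
\|F(A)\|_{p\to2}\le CR^{n(\frac1p-\frac12)}\|F(R\,\cdot)\|_2,\qquad \operatorname{supp}F\subset[0,R].
\end{equation}
For $\kappa\in\NN$, their cluster estimate is equivalent by orthogonality to
\begin{equation}\tag{$\mathrm{SC}^\kappa_p$}\label{SC}
\|E_A(I)\|_{p\to2}\le CN^{n(\frac1p-\frac12)-\frac\kappa2}
\end{equation}
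for all $N\in\NN$ and all intervals $I\subset[0,N]$ with $|I|\le N^{1-\kappa}$. The next theorem has the hypotheses of \cite[Theorems A and B]{CLSY}.

\begin{thmB}
Let $1\le p<2$. Assume \eqref{FS} and one of the following:
\begin{itemize}
\item[(a)] $V(x,r)\sim r^n$ and \eqref{Rp} holds;
\item[(b)] $\mu(X)<\infty$, $V(x,r)\sim\min\{r^n,1\}$ and $(\mathrm{SC}^1_p)$ holds.
\end{itemize}
Then the conclusions of Theorem A hold with $\alpha=\alpha(p)$.
\end{thmB}

Our last theorem is the endpoint form of \cite[Theorem C]{CLSY}. We weaken the a priori estimate of that theorem to a restricted one, which allows $\nu=0$ for the harmonic oscillator.

\begin{thmC}
Assume $V(x,r)\sim r^n$, \eqref{FS} and \eqref{SC}, where $1\le p<2$. Let $\nu\ge0$ and $\sigma=n(\kappa-1)(1/p-1/2)+\kappa\nu$, and suppose that
\begin{equation}\label{apriori}
\|(1+L)^{-\sigma/2}f\|_2\le C\mu(G)^{1/p'}\qquad\text{whenever }|f|\le\chi_G,\ \mu(G)<\infty .
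\end{equation}
Then the conclusions of Theorem A hold for $q>2$ with $\alpha=\nu+\alpha(p)$.
\end{thmC}

For every $1<p<2$ and $\alpha>0$ there is an operator satisfying the hypotheses of Theorem A for which, at $q=p'$, the order cannot be lowered and $L^{p',1}$ cannot be replaced by any $L^{p',s}$, $s>1$ (Proposition \ref{sharp}). For $p=q_n'$ and $2<q<q_n$, the order $\theta_q\alpha(p)$ in Theorem B(b) cannot be lowered either, by a result of Zhang \cite[Proposition 2.2]{Z} on closed hyperbolic manifolds. We do not know whether it is optimal for $q<p'$ in case (a), and we do not study the range $q<2$.

Under the hypotheses of Theorem B, endpoint estimates for a single mean of positive order are due to Chen, Ouhabaz, Sikora and Yan \cite{COSY}. See also \cite{T,Ki} for closed manifolds and \cite{CLWY} for the harmonic oscillator. The sparse bounds of Lin and Yan \cite{LY} concern single means above the critical order. On closed manifolds Zhang \cite{Z} determined the orders for which the maximal operator is always of strong or weak type $(q,q)$. For $2<q<q_n$ his strong type bound is better than (i) in that setting. For $q\ge q_n$ he showed that even weak type fails at the critical order, and there (i) provides the endpoint estimate. To our knowledge the maximal estimate at $q=q_n$ is new even for the Laplacian on $\RR^n$. The Carleson theorem on doubling spaces in \cite{BDJST} concerns modulated Calder\'on--Zygmund kernels, whereas here neither kernels nor modulations are available.

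The proof of \eqref{old} adds up square function estimates, one for each dyadic piece of the multiplier, and this sum diverges at the critical order. We instead linearize the supremum and follow the plan of Fefferman's proof of Carleson's theorem \cite{F}, sorting the pieces by mass and grouping them into trees. As in Lacey and Thiele \cite{LT}, the mass is defined with tails. Two steps require different arguments. First, without kernel bounds a tree is not controlled by the Hardy--Littlewood maximal function. We use a localized form of the bisection argument of Christ and Kiselev \cite{CK} in its place. Second, we separate trees by marking their tops at random, as in the isolation argument of Valiant and Vazirani \cite{VV}, and then use the fact that polynomials in $L$ do not enlarge supports.

\emph{Organization of the paper.} Section 2 collects facts about multipliers. Section 3 treats sums of multipliers concentrated near one frequency. Theorem A is proved in Section 4, and Theorems B and C in Section 5. Section 6 contains applications and the example showing sharpness.

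\medskip
\noindent{\bf List of notation.}
\begin{itemize}
\item $\gamma=1/p-1/2$, and $[h]_j=\sup_{z\in X}V(z,2^j)^{-1}\int_{B(z,2^j)}|h|^p\,d\mu$ for $j\in\ZZ$.
\item Functions on $X$ called $g,h,u$ lie in $L^2$ and vanish off a bounded set.
\item A map is \emph{simple} if it is measurable and takes finitely many values.
\item $\fM_pf(x)=\sup_{B\ni x}\big(\mu(B)^{-1}\int_B|f|^p\,d\mu\big)^{1/p}$, the supremum being over balls.
\item $Z_j$ is a maximal $2^j$-separated subset of $X$, and $\{X_{j,z}\}_{z\in Z_j}$ is a measurable partition of $X$ with $X_{j,z}\subset B(z,2^j)$.
\end{itemize}

\section{Preliminaries}

\subsection{Finite speed of propagation and local cluster estimates}
We say that $F$ has \emph{range} $r$ if it is an even Schwartz function and $\operatorname{supp}\widehat F\subset[-r,r]$. By \eqref{FS} and Fourier inversion, $F(A)$ then enlarges supports by at most $r$. Multiplication by an even polynomial preserves the range.

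Fix $\phi\ge0$ of range $1$ with $\phi>0$ on $[-1,1]$, and for $\xi\ge0$ put
\[
\Phi_{j,\xi}(\la)=\frac{\phi(2^j(\la-\xi))+\phi(2^j(\la+\xi))}{\phi(0)+\phi(2^{j+1}\xi)} .
\]
This function has range $2^j$ and is $\gtrsim1$ when $|\la-\xi|\le2^{-j}$. For $\la\ge0$,
\begin{equation}\label{Phi}
|\Phi_{j,\xi}(\la)|\lesssim_N(1+2^j|\la-\xi|)^{-N},\qquad|1-\Phi_{j,\xi}(\la)|\lesssim2^j|\la-\xi| .
\end{equation}

Fix $1\le p<2$, $\alpha\ge0$ and $\beta\ge1$. We call $(\xi,j)$ \emph{$\Lambda$-admissible} if, for all $h$,
\begin{equation}\label{adm}
\big\|(1+2^j|A-\xi|)^{-\beta}h\big\|_2\le\Lambda(1+2^j\xi)^\alpha[h]_j^\gamma\,\|h\|_p^{p/2}.
\end{equation}
If $h$ is supported in a ball $B$ of radius comparable to $2^j$, then
\begin{equation}\label{local}
[h]_j^\gamma\|h\|_p^{p/2}\lesssim\mu(B)^{-\gamma}\|h\|_p .
\end{equation}
If $(R,j)$ is $\Lambda$-admissible and $2^j|R-\xi|\le H$ with $H\ge1$, then $(\xi,j)$ is $(2H)^{\alpha+\beta}\Lambda$-admissible.

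\begin{lemma}\label{lemadm}
Let $W(\la)=(1+2^j\xi)^\alpha(1+2^j|\la-\xi|)^{\beta-1}$, and suppose that
\[
\big\|E_A[\la,\la+2^{-j})\chi_{B(x,2^j)}\big\|_{p\to2}\lesssim W(\la)V(x,2^j)^{-\gamma},\qquad x\in X,\ \la\ge0 .
\]
Then $(\xi,j)$ is $C$-admissible. In particular, under \eqref{LC} all pairs are $C$-admissible with $\beta=\alpha+1$.
\end{lemma}

\begin{proof}
Summing over intervals of length $2^{-j}$ and using \eqref{Phi}, we see that the assumed bound also holds for $\Phi_{j,\la}(A)\chi_{B(x,2^j)}$. Let $h_z=h\chi_{X_{j,z}}$. The functions $\Phi_{j,\la}(A)h_z$ have boundedly overlapping supports, so
\[
\|E_A[\la,\la+2^{-j})h\|_2^2\lesssim\|\Phi_{j,\la}(A)h\|_2^2\lesssim W(\la)^2\sum_zV(z,2^j)^{-2\gamma}\|h_z\|_p^2\le W(\la)^2[h]_j^{2\gamma}\|h\|_p^p .
\]
Multiply by $(1+2^j|\la-\xi|)^{-2\beta}$ and sum over $\la=0,2^{-j},2\cdot2^{-j},\dots$.
\end{proof}

\subsection{Decomposition of the multiplier}
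A \emph{bump of scale $j$ at $R$} is a smooth function $\varphi$ on $\RR$ such that
\[
|\varphi^{(i)}(\la)|\le C_N2^{ij}\big(1+2^j\big||\la|-R\big|\big)^{-N},\qquad 0\le i\le3,\ N\in\NN .
\]
The constants $C_N$ will be uniform in every family of bumps that we use.

Let $\eta\in C_c^\infty(-1,1)$ be real, even and equal to $1$ on $[-\frac12,\frac12]$, and let $\zeta(\tau)=\eta(\tau)-\eta(2\tau)$. For $m_R(\la)=(1-\la^2/R^2)_+^\alpha$ define $m_{j,R}$ by $\widehat m_{j,R}(\tau)=\zeta(2^{-j}\tau)\widehat m_R(\tau)$. Then $m_{j,R}$ has range $2^j$. The series $\sum_{j\in\ZZ}m_{j,R}$ converges boundedly, and its sum is $m_R$, except at $\pm R$ when $\alpha=0$. The function $\widehat m_1$ is smooth, and away from $0$ it equals $\sum_\pm e^{\pm i\tau}a_\pm(\tau)$ with symbols $a_\pm$ of order $-\alpha-1$. Integration by parts therefore gives
\begin{equation}\label{mj}
m_{j,R}=\min\{2^jR,(2^jR)^{-\alpha}\}\times(\text{a bump of scale $j$ at $R$}).
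\end{equation}
When $\alpha=0$ we have $\widehat m_R(\tau)=2\sin(R\tau)/\tau$. Hence, for an odd Schwartz function $\psi$,
\begin{equation}\label{zero}
\begin{aligned}
m_{j,R}(\la)&=\psi(2^j(R-\la))+\psi(2^j(R+\la)),\\
\sum_{j\ge k}m_{j,R}(\la)&=\Xi(2^k(R-\la))+\Xi(2^k(R+\la)),
\end{aligned}
\end{equation}
where $\Xi(v)=\sum_{j\ge0}\psi(2^jv)=\frac12\sgn v-\sum_{j<0}\psi(2^jv)$. Thus $\Xi$ is bounded and rapidly decreasing, and $\Xi-\frac12\sgn$ is Lipschitz and vanishes at $0$. We also set $m_{j,0}=0$.

For a simple family $y\mapsto\varphi_y$ of multipliers we write
\[
\varphi_\bullet(A)h=\sum_\varphi\varphi(A)\big(h\chi_{\{y:\,\varphi_y=\varphi\}}\big).
\]
The next lemma separates the variables $y$ and $\la$.

\begin{lemma}\label{lemsep}
Let $\varphi$ be a bump of scale $j$ at $R$. Let $a,\xi\ge0$ and $H\ge1$, with $2^j|R-\xi|\le H$. Then for $\la\ge0$
\[
\varphi(\la)=\int_\RR c(\tau)e_{j,\tau}(\la)\,d\tau,\qquad e_{j,\tau}(\la)=\frac{e^{i\tau2^j(\la-\xi)}}{(1+4^j(\la-\xi)^2)^{a/2}},
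\]
where $|c(\tau)|\lesssim_aH^a(1+|\tau|)^{-3}$.
\end{lemma}

\begin{proof}
Let $\rho$ be smooth, with $\rho=1$ on $[0,\infty)$ and $\rho=0$ on $(-\infty,-1]$. The function $v\mapsto(1+v^2)^{a/2}\varphi(\xi+2^{-j}v)\rho(2^j\xi+v)$ and its first three derivatives have $L^1$ norm $O(H^a)$. Apply Fourier inversion.
\end{proof}

Consequently, if each $\varphi_y$ is a bump of scale $j$ at a point within $H2^{-j}$ of $\xi$, and $(\xi,j)$ is $\Lambda$-admissible, then
\begin{align}
\|\varphi_\bullet(A)h\|_2&\lesssim H^\beta\Lambda(1+2^j\xi)^\alpha[h]_j^\gamma\|h\|_p^{p/2},\label{single}\\
\|\varphi_\bullet(A)^*f\|_2&\lesssim_aH^a\big\|(1+2^j|A-\xi|)^{-a}f\big\|_2 .\label{singledual}
\end{align}

\subsection{Nested sets}
The following construction is standard.

\begin{lemma}\label{nested}
Consider a finite family of balls in which any two members either have radii in ratio at least $4$, or have the same radius $r$ and centres at least $4r$ apart. There are open sets $B\subset\widehat B\subset2B$ with the following property. If $B\ne B'$ and $\widehat B$ meets $\widehat B'$, then the radii differ, and the set attached to the smaller ball is contained in the other.
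\end{lemma}

\begin{proof}
Proceed by increasing radius. Let $\widehat B$ be the union of $B$ and all $\widehat B'$ of smaller radius that meet $B$. The diameter of such a set $\widehat B'$ is at most the radius of $B$, so $\widehat B\subset2B$. Hence sets of equal radius are disjoint. Suppose that $\widehat B''$ has smaller radius and meets $\widehat B$ but not $B$. Then it meets one of the sets $\widehat B'$ above and does not contain it. By induction $\widehat B''\subset\widehat B'\subset\widehat B$.
\end{proof}

\section{Estimates near a single frequency}

In this section $\xi\ge0$, $m_1\in\ZZ$ and $\Lambda\ge1$ are given, and $(\xi,j)$ is $\Lambda$-admissible for all $j\le m_1$. We write
\[
\Phi_j=\Phi_{j,\xi},\qquad\omega_j=(1+2^j\xi)^{-\alpha}.
\]
Multipliers that vanish at $\xi$ can be summed by orthogonality.

\begin{lemma}\label{lac}
Let $s\ge0$. For finitely many $l\le m_1$, suppose that $[h_l]_l\le\delta$ and
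\begin{equation}\label{lacsym}
|\vartheta_l(\la)|\le\min\{1,2^{l+s}|\la-\xi|\}\,(1+2^l|\la-\xi|)^{-\beta-1},\qquad\la\ge0 .
\end{equation}
Then $\big\|\sum_l\omega_l\vartheta_l(A)h_l\big\|_2^2\lesssim(1+s)\Lambda^2\delta^{2\gamma}\sum_l\|h_l\|_p^p$.
\end{lemma}

\begin{proof}
Write $\vartheta_l(\la)=v_l(\la)(1+2^l|\la-\xi|)^{-\beta}$. Then $\sum_l|v_l|^2\lesssim1+s$, so the spectral theorem gives $\|\sum v_l(A)f_l\|_2^2\lesssim(1+s)\sum\|f_l\|_2^2$. Now use \eqref{adm}.
\end{proof}

The multipliers $\Phi_l$ do not vanish at $\xi$. For them we prove the following.

\begin{prop}\label{key}
Let $h$ vanish off a bounded measurable set $Y$, let $k:Y\to\ZZ$ be simple with $k\le m_1$, and put $h_l=h\chi_{\{k=l\}}$. Suppose that
\begin{equation}\label{density}
\int_{B(x,2^l)\cap\{k\ge l-2\}}|h|^p\,d\mu\le\delta V(x,2^l)\qquad\text{for all }x\in Y,\ l\ge k(x).
\end{equation}
Then $\big\|\sum_l\omega_l\Phi_l(A)h_l\big\|_2\lesssim\Lambda^2\delta^\gamma\|h\|_p^{p/2}$.
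\end{prop}

\begin{proof}
The hypothesis passes to subsets of $Y$, and we may lower $m_1$ to $\max k$. It therefore suffices to treat two cases:
\[
\text{(a) $\alpha>0$ and $2^k\xi>1$ on $Y$;}\qquad\text{(b) $\omega_l\ge2^{-\alpha}$ for all $l\le m_1$.}
\]

\emph{Step 1. Density bounds.} The function $\ell(y)=\inf_{x\in Y}(2^{k(x)}+d(x,y))$ is positive and $1$-Lipschitz, and $\ell\le2^k$ on $Y$. We claim that
\begin{equation}\label{whitney}
\int_{B(y,\ell(y)/2)}|h|^p\,d\mu\lesssim\delta V(y,\ell(y)).
\end{equation}
Choose $x\in Y$ with $2^{k(x)}+d(x,y)<\frac32\ell(y)$, and $l$ with $2\ell(y)\le2^l<4\ell(y)$. Then $l\ge k(x)$ and $B(y,\ell(y)/2)\subset B(x,2^l)$. On $Y\cap B(y,\ell(y)/2)$ we have $2^k\ge\ell\ge\ell(y)/2>2^{l-3}$, so \eqref{density} gives \eqref{whitney}.

Write $h_{\le m}=\sum_{l\le m}h_l$. Apply the $5r$-covering lemma to the balls $B(y,\ell(y)/10)$ with $y\in B(z,2^m)$ and $k(y)\le m$. They lie in $B(z,2^{m+1})$, so \eqref{whitney} yields
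\begin{equation}\label{carleson}
[h_{\le m}]_m\lesssim\delta,\qquad m\in\ZZ .
\end{equation}

\emph{Step 2. Case \textup{(a)}.} Here $\ell\ge1/\xi$. Let $h_{l,s}$ be the restriction of $h$ to the set where $2^l\le\ell/8<2^{l+1}$ and $k=l+s$. Only $s\ge3$ and $2^l\xi\ge1/16$ occur, so $\omega_{l+s}\lesssim2^{-s\alpha}\omega_l$. By \eqref{whitney}, $[h_{l,s}]_l\lesssim\delta$.

Fix $s$ and write $\Phi_{l+s}=(\Phi_{l+s}-\Phi_l)+\Phi_l$. The differences satisfy \eqref{lacsym} up to a constant. The function $\Phi_l(A)h_{l,s}$ is supported where $7\cdot2^l\le\ell\le17\cdot2^l$, and these sets have bounded overlap. Lemma \ref{lac} and \eqref{adm} give
\[
\Big\|\sum_l\omega_{l+s}\Phi_{l+s}(A)h_{l,s}\Big\|_2\lesssim2^{-s\alpha}(1+s)^{1/2}\Lambda\delta^\gamma\|h\|_p^{p/2}.
\]
Summing in $s$ settles case (a).

\emph{Step 3. Case \textup{(b)}: reduction to a square function.} We absorb the factors $\omega_l$ into $h$. By homogeneity and \eqref{carleson}, we may assume that $\delta\sim1$ and
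\begin{equation}\label{normal}
\int_{B(z,6\cdot2^m)}|h_{\le m}|^p\,d\mu\le V(z,3\cdot2^m)\qquad\text{for all }z,m .
\end{equation}
By Lemma \ref{lac} we may replace $\Phi_l(A)$ by $\Pi_l=E_A\{|\la-\xi|\le2^{-l}\}$. Now
\[
\Big\|\sum_l\Pi_lh_l\Big\|_2^2=\|\Pi_{m_1}h\|_2^2+\sum_{m<m_1}\|(\Pi_m-\Pi_{m+1})h_{\le m}\|_2^2 .
\]
The first term is $O(\Lambda^2\|h\|_p^p)$ by \eqref{adm} and \eqref{carleson}. Put
\[
\Psi_m(\la)=\frac{4^m(\la^2-\xi^2)}{1+2^m\xi}\,\Phi_m(\la).
\]
This function has range $2^m$. For $\la\ge0$ it satisfies
\begin{equation}\label{Psi}
|\Psi_m(\la)|\lesssim_N2^m|\la-\xi|\,(1+2^m|\la-\xi|)^{-N},
\end{equation}
and $|\Psi_m(\la)|\gtrsim1$ when $2^{-m-1}\le|\la-\xi|\le2^{-m}$. So it suffices to bound $\sum_{m\le m_1}\|\Psi_m(A)h_{\le m}\|_2^2$.

Consider the finitely many balls $B(z,3\cdot2^m)$ that meet $Y$, with $\min k\le m\le m_1$ and $z\in Z_m$. By doubling they split into $O(1)$ families to which Lemma \ref{nested} applies. Fix one family. Denote the resulting sets by $Q$, regarded as labelled by $(m,z)$, and write $m(Q)=m$ and $X_Q=X_{m,z}$. Write $Q'\preceq Q$ if the two sets meet and $m(Q')\le m(Q)$; then $Q'\subset Q$. This is a partial order, and the sets containing a given point form a chain. Since $\Psi_m$ has range $2^m$, it remains to prove
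\begin{equation}\label{goal}
\sum_Q\big\|\chi_{X_Q}\Psi_{m(Q)}(A)(\chi_Qh_{\le m(Q)})\big\|_2^2\lesssim\Lambda^4\|h\|_p^p .
\end{equation}
The inner cutoff $\chi_Q$ can be inserted or removed freely in such expressions.

\emph{Step 4. An estimate for sparse families.} Let $\cP$ be a family of the sets $Q$ such that
\begin{equation}\label{sparse}
\sum_{P\in\cP,\,P\preceq P_0}\mu(P)\le2\mu(P_0),\qquad P_0\in\cP .
\end{equation}
Let $u_P$ be supported in $P$, with $\|u_P\|_p^p\le\varepsilon\mu(P)$. We claim that
\begin{equation}\label{aux}
\sum_m\Big\|\Psi_m(A)\sum_{m(P)\le m}u_P\Big\|_2^2\lesssim\Lambda^4\varepsilon^{2\gamma}\sum_P\|u_P\|_p^p .
\end{equation}
Put $u_l=\sum_{m(P)=l}u_P$, so that $[u_l]_l\lesssim\varepsilon$, and put $v=\sum_l\Phi_l(A)u_l$. By \eqref{Phi} and \eqref{Psi},
\[
|\Psi_m(\la)|\,|\chi_{\{l\le m\}}-\Phi_l(\la)|\lesssim2^{-|m-l|}(1+2^l|\la-\xi|)^{-\beta}.
\]
By \eqref{adm} and Young's inequality, we may therefore replace the inner sum in \eqref{aux} by $v$. As $\sum_m|\Psi_m|^2\lesssim1$, we need only bound $\|v\|_2$.

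Let $f\in L^2$. The function $\Phi_{m(P)}(A)u_P$ is supported in a ball $B_P\supset P$ of radius $8\cdot2^{m(P)}$. Applying \eqref{adm} and \eqref{local} to both $u_P$ and $f\chi_{B_P}$, we get
\[
|\langle\Phi_{m(P)}(A)u_P,f\rangle|\lesssim\Lambda^2\mu(P)^{-2\gamma}\|u_P\|_p\|f\chi_{B_P}\|_p\lesssim\Lambda^2\varepsilon^\gamma\|u_P\|_p^{p/2}\,\mu(P)^{1/2}\inf_P\fM_pf .
\]
By \eqref{sparse}, the sets $P$ contained in $\{\fM_pf>t\}$ have total measure at most $2\mu\{\fM_pf>t\}$. Since $p<2$, it follows that
\[
\sum_P\mu(P)\inf_P(\fM_pf)^2\le2\|\fM_pf\|_2^2\lesssim\|f\|_2^2 .
\]
The Cauchy--Schwarz inequality now proves \eqref{aux}.

\emph{Step 5. Bisection.} For $y\in Y$ let $Q(y)$ be the least $Q\ni y$ with $m(Q)\ge k(y)$, if there is one. Define
\[
t_Q=\frac1{\mu(Q)}\int_{\{y:\,Q(y)=Q\}}|h|^p\,d\mu,\qquad a_Q=\sum_{Q'\succ Q}t_{Q'},\qquad I_Q=(a_Q,a_Q+t_Q].
\]
As $Q$ descends through the sets containing a given point, the intervals $I_Q$ are consecutive and start at $0$. By \eqref{normal},
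\begin{equation}\label{packing}
\sum_{Q'\preceq Q}t_{Q'}\mu(Q')=\int_Q|h_{\le m(Q)}|^p\,d\mu\le\mu(Q).
\end{equation}
In particular $t_Q\le1$. For an interval $J$ put
\[
h^J(y)=h(y)\,|J\cap I_{Q(y)}|/|I_{Q(y)}|,
\]
with $h^J(y)=0$ if this is undefined. Then $h^J$ is additive in $J$, and
\begin{equation}\label{half}
\chi_Qh_{\le m(Q)}=\chi_Qh^{(a_Q,\infty)}\quad\text{a.e.}
\end{equation}

For $b>0$ the members of $\cP_b=\{P:b\in I_P\}$ are pairwise disjoint. If $J=[b,b')$, then $h^J$ is supported in their union, and the functions $u_P^J=\chi_Ph^J$, $P\in\cP_b$, satisfy
\[
\|u_P^J\|_p^p\le\sum_{Q\preceq P}\mu(Q)|J\cap I_Q|=\int_P\sum_{Q\preceq P}\chi_Q\,|J\cap I_Q|\,d\mu\le|J|\,\mu(P).
\]
For any family of disjoint such intervals, $\sum_J\sum_P\|u^J_P\|_p^p\le\|h\|_p^p$. If $P\in\cP_b$ meets $Q$, then $m(P)\le m(Q)$ exactly when $a_Q<b$. Thus
\begin{equation}\label{identity}
\chi_Q\sum_{P\in\cP_b,\ m(P)\le m(Q)}u_P^J=\begin{cases}\chi_Qh^J,&a_Q<b,\\0,&a_Q\ge b.\end{cases}
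\end{equation}

Let $b_i(Q)$ be the least multiple of $2^{-i}$ exceeding $a_Q$. Then $(a_Q,\infty)$ is the disjoint union of $J_0(Q)=[b_0(Q),\infty)$ and $J_i(Q)=[b_i(Q),b_{i-1}(Q))$, $i\ge1$. Let $\Sigma_i$ be the left side of \eqref{goal} with $h^{J_i(Q)}$ in place of $h_{\le m(Q)}$.

For $i\ge1$, $J_i(Q)$ is empty or a dyadic interval of length $2^{-i}$. Group the sets $Q$ according to this interval $J=[b,b+2^{-i})$, and use \eqref{identity} and \eqref{aux} with $\cP=\cP_b$ and $\varepsilon=2^{-i}$. Summing in $J$ gives
\begin{equation}\label{Sigma}
\Sigma_i\lesssim\Lambda^42^{-2i\gamma}\|h\|_p^p .
\end{equation}
For $i=0$ take $\cP=\bigcup_{b\in\NN}\cP_b$, a disjoint union since $t_P\le1$, and $u_P=u_P^{[b,b+1)}$ for $P\in\cP_b$. A point $y\in P_0$ lies in at most $1+\sum_{Q\preceq P_0}t_Q\chi_Q(y)$ members $P\preceq P_0$ of $\cP$. So \eqref{packing} implies \eqref{sparse}, and \eqref{identity} and \eqref{aux} give \eqref{Sigma} for $i=0$. By \eqref{half} and Minkowski's inequality, \eqref{goal} follows.
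\end{proof}

\section{Local cluster estimate and maximal bound}

\subsection{Reduction to an $L^2$ estimate}
Let $R:X\to(0,\infty)$ and $J:X\to\ZZ$ be simple, and let $j_-\in\ZZ$. Assume that $(R(x),j)$ is $\Lambda_0$-admissible whenever $j\le J(x)$. A \emph{pair} is a point $(x,j)\in X\times\ZZ$ with $j_-\le j\le J(x)$. For a measurable set $\cE$ of pairs put
\[
\cE(j)=\{x:(x,j)\in\cE\},\qquad\cS_\cE h=\sum_jm_{j,R(\bullet)}(A)\big(h\chi_{\cE(j)}\big).
\]
We write $\cS$ when $\cE$ consists of all pairs, so that
\[
\cS^*f(x)=\sum_{j=j_-}^{J(x)}\big(m_{j,R}(A)f\big)(x)\Big|_{R=R(x)} .
\]
The constants below may depend on $\Lambda_0$, but not on $R$, $J$ or $j_-$.

\begin{prop}\label{main}
For every $g$ there is an open set $\Omega$ with
\[
\mu(\Omega)\le\mu\{\fM_pg>1\}+\tfrac12\|g\|_p^p
\]
such that the set of pairs $\cE=\{(x,j):B(x,2^{j+1})\not\subset\Omega\}$ satisfies
\[
\|\cS_\cE h\|_2^2\lesssim\|g\|_p^p\qquad\text{whenever }|h|\le|g| .
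\]
\end{prop}

We first derive the theorem, apart from the case $q=2$ of (ii), which is proved in Section \ref{q2}.

\begin{proof}[Proof of Theorem A]
Since $m_{j,R}$ has range $2^j$, we have $\cS g=\cS_\cE g$ off $\Omega$. Hence $\mu\{|\cS g|>1\}\lesssim\|g\|_p^p$, and by homogeneity $\cS$ is of weak type $(p,p)$.

Next take $g=\chi_G$, so that $\mu(\Omega)\le\mu(G)/2$. If $|h|\le\chi_{G\setminus\Omega}$, then $\cS h=\cS_\cE h$, and so $\|\cS h\|_2\lesssim\mu(G)^{1/2}$. Repeat this with $G\cap\Omega$ in place of $G$, and continue. As $\cS$ is a finite sum of bounded operators on $L^2$, we obtain $\|\cS h\|_2\lesssim\mu(G)^{1/2}$ for all $|h|\le\chi_G$. By duality,
\begin{equation}\label{dual}
\|\cS^*f\|_{L^{2,\infty}}\lesssim\|f\|_2,\qquad\text{and}\qquad\|\cS^*f\|_{p'}\lesssim\|f\|_{L^{p',1}}\ \text{ if }p>1 .
\end{equation}

Under \eqref{LC}, Lemma \ref{lemadm} allows any $J$. Let the values of $R$ avoid the countably many eigenvalues of $A$, and let $J\to\infty$ and $j_-\to-\infty$. Then $\cS^*f$ converges in $L^2$ to $x\mapsto S^\alpha_{R(x)}(L)f(x)$. Every maximum over finitely many radii is attained by a simple function $R$, so \eqref{dual} holds for $S_*^\alpha(L)$.

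Interpolation with the trivial $L^2$ bound shows that \eqref{LC} implies $(\mathrm{LC}^{\theta_q\alpha}_{q'})$ for $2<q\le p'$. This gives (i). It also implies $(\mathrm{LC}^{\alpha}_{q'})$, so the Marcinkiewicz theorem gives (ii) for $q>2$.

If $f=E_A[0,N]f$ and $a\ge0$, the binomial series gives, for $R_0>2N$,
\[
\sup_{R\ge R_0}|S_R^a(L)f-f|\le\sum_{i\ge1}\Big|\binom ai\Big|R_0^{-2i}|L^if| .
\]
The right side tends to $0$ in $L^2$ as $R_0\to\infty$. The maximal estimates extend almost everywhere convergence from these functions to $L^2$, and then to $L^{q,1}$ and $L^q$.
\end{proof}

\subsection{Mass and trees}
Fix $g$, a function $h$ with $|h|\le|g|$, and a large integer $M$ to be chosen later. Put $K=M^2$ and $j_+=\max J+2$. Implicit constants may now depend on $M$. In the definitions below, $I$ ranges over the dyadic intervals in $[0,\infty)$ with $2^{-j_+}\le|I|\le2^{-j_-}$:
\begin{align*}
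\dens(x,I)&=\frac1{V(x,2/|I|)}\int_{B(x,2/|I|)\cap\{R\in I\}}|g|^p\,d\mu,\\
\mass(x,j)&=\max_{|I|\le2^{-j}}\big(1+2^j\dist(R(x),I)\big)^{-K}\dens(x,I).
\end{align*}
The mass is non-increasing in $j$.

A \emph{tree} with frequency $\xi\ge0$ and width $H\ge2$ is a measurable set $\cF$ of pairs, with bounded projection $Y\subset X$, such that every section $\{j:(x,j)\in\cF\}$ is an interval of integers and $2^j|R(x)-\xi|\le H$ on $\cF$.

\begin{lemma}\label{tree}
Suppose that $\mass\le\delta$ on a tree $\cF$. Then
\begin{equation}\label{treedens}
[h\chi_{\cF(j)}]_j\lesssim H\delta
\end{equation}
and
\[
\|\cS_\cF h\|_2\lesssim H^{C_0}\delta^\gamma\|h\chi_Y\|_p^{p/2},
\]
where the exponent $C_0$ depends only on $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
On $\cF(j)$ the values of $R$ lie in $O(H)$ dyadic intervals $I$ of length $2^{-j}$. If $x\in B(z,2^j)\cap\cF(j)$ and $R(x)\in I$, then $B(z,2^j)\subset B(x,2^{j+1})$ and $\dens(x,I)\le\delta$. This proves \eqref{treedens}.

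Let $m_1$ be the largest scale in $\cF$. Section 3 applies with $\Lambda\lesssim H^{\alpha+\beta}$. In this proof all exponents $C$ depend only on $\alpha$ and $\beta$.

We first allow one scale for each point. Let $s\ge0$, and let $k$ be a simple function on $Y'\subset Y$ such that $(y,k(y))$ and $(y,k(y)+s)$ belong to $\cF$. Let $\varphi_y$ be a simple family of bumps of scale $k(y)+s$ at $R(y)$. We claim that
\begin{equation}\label{one}
\big\|\varphi_\bullet(A)(\omega_{k(\cdot)}h\chi_{Y'})\big\|_2\lesssim H^C(1+s)^{1/2}\delta^\gamma\|h\chi_Y\|_p^{p/2}.
\end{equation}
By Lemma \ref{lemsep} with $a=\beta+1$,
\[
\varphi_y=\varphi_y(\xi)\Phi_{k(y)}+\int c_y(\tau)\big(e_{k(y)+s,\tau}-\Phi_{k(y)}\big)\,d\tau\qquad\text{on }[0,\infty).
\]
The function $e_{l+s,\tau}-\Phi_l$ satisfies \eqref{lacsym} up to a factor $O(1+|\tau|)$. After absorbing $c_y(\tau)$ into $h$, we bound the contribution of the integral by Lemma \ref{lac} and \eqref{treedens}.

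For the first term, split $Y'$ into the sets $Y_v$ where $v\le1+2^k|R-\xi|<2v$, $v=1,2,4,\dots$. On $Y_v$ we have $|\varphi_y(\xi)|\lesssim v^{-K-2}$. We check \eqref{density} for $h\chi_{Y_v}$. Let $x\in Y_v$ and $k(x)\le l\le j_+$; for $l>j_+$ there is nothing to prove. If $y\in Y_v$ and $k(y)\ge l-2$, then $|R(y)-\xi|\le8v2^{-l}$. These values of $R$ lie in $O(v)$ dyadic intervals $I$ of length $2^{-l}$. Each of them satisfies $2^{k(x)}\dist(R(x),I)\le10v$, and hence $\dens(x,I)\le(11v)^K\delta$. So \eqref{density} holds with $O(v^{K+1}\delta)$ in place of $\delta$. Proposition \ref{key} and summation in $v$ complete the proof of \eqref{one}.

\emph{The case $\alpha>0$.} For each $y$, list the scales $j$ of its section with $2^jR(y)>1$ in increasing order as $k(y)+s$, $s=0,1,\dots$. By \eqref{mj}, $m_{j,R(y)}$ is $H^\alpha2^{-s\alpha}\omega_{k(y)}$ times a bump. Apply \eqref{one} and sum in $s$. List the other scales of the section in decreasing order. For the $i$th of them, $m_{j,R(y)}$ is $H^\alpha2^{-i}\omega_j$ times a bump. Apply \eqref{one} with $k(y)=j$ and $s=0$, and sum in $i$.

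\emph{The case $\alpha=0$.} Each section contains $O(\log H)$ scales with $2^j|R(y)-\xi|>1$, and these are covered by \eqref{one}. The remaining scales, if any, form an interval $j_0(y)\le j\le j_1(y)$. For them \eqref{zero} shows that $m_{j,R(y)}-m_{j,\xi}$ is $2^{j-j_1(y)}$ times a bump of scale $j$ at $R(y)$. We apply \eqref{one} for each value of $j_1(y)-j$ and sum.

There remains the multiplier
\[
\sum_{j=j_0(y)}^{j_1(y)}m_{j,\xi}=\varrho_{j_0(y)}-\varrho_{j_1(y)}+m_{j_1(y),\xi},\qquad\varrho_k=\sum_{j\ge k}m_{j,\xi}.
\]
It vanishes if $\xi=0$. If $\xi>0$, then \eqref{zero} and \eqref{Phi} give
\[
\varrho_k(\la)=\big(\tfrac12\sgn(\xi-\la)+\Xi(2^{k+1}\xi)\big)\Phi_k(\la)+\vartheta_k(\la),
\]
where $\vartheta_k$ satisfies \eqref{lacsym} with $s=0$, up to a constant. Lemma \ref{lac} and \eqref{treedens} handle the terms $\vartheta_k$. For $k=j_0(y)$ or $j_1(y)$, both $\Phi_k$ and $m_{k,\xi}$ are bumps of scale $k$ at $R(y)$. The operator $\sgn(\xi-A)$ is a contraction that does not depend on $y$. So \eqref{one} handles all the other terms.
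\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{proofmain}

\emph{Step 1. Tops and the exceptional set.} Let $\delta\in\{1,\frac12,\frac14,\dots\}$. Among the $(x,I)$ with $\dens(x,I)>\delta/2$, select greedily, shortest intervals first, a maximal family for which the sets $B(x,2/|I|)\times I$ are disjoint. This family is finite. Call its members $T=(x_T,I_T)$ the \emph{tops} of level $\delta$. Let $\xi_T$ be the left endpoint of $I_T$, and put
\[
r_T=1/|I_T|,\qquad B_T=B(x_T,(4M+8)r_T).
\]
By maximality, whenever $\dens(x,I)>\delta/2$ there is a top with $I_T\subset I$ and $d(x,x_T)<4r_T$. By disjointness and doubling, there is $C_1\ge1$ such that
\begin{equation}\label{count}
\sum_T\mu(3B_T)\le\tfrac14C_1\delta^{-1}\|g\|_p^p .
\end{equation}
So the open set $\Omega_\delta=\{\sum_T\chi_{3B_T}>C_1\delta^{-2}\}$ has measure at most $\frac14\delta\|g\|_p^p$. We take
\[
\Omega=\{\fM_pg>1\}\cup\bigcup_\delta\Omega_\delta .
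\]

If $(x,j)\in\cE$, then $\dens(x,I)\le1$ for all $|I|\le2^{-j}$. Also $\mass(x,j)>0$ for almost every $x$ with $g(x)\ne0$. Hence $\cS_\cE h=\sum_\delta\cS_{\cE^\delta}h$, where
\[
\cE^\delta=\{(x,j)\in\cE:\ g(x)\ne0,\ \delta/2<\mass(x,j)\le\delta\}.
\]
The sections of $\cE^\delta$ are intervals. It suffices to prove
\begin{equation}\label{level}
\|\cS_{\cE^\delta}h\|_2\lesssim\delta^{\gamma/2}\|g\|_p^{p/2}.
\end{equation}

\emph{Step 2. Random forests.} Fix $\delta$, and put $D=4\delta^{-1/K}$ and $\Gamma=2(C_1\delta^{-2})^{1/M}$. For $(x,j)\in\cE^\delta$ and $1\le i\le M+1$ let
\[
\cN_i(x,j)=\{T:\ r_T\ge2^j,\ d(x,x_T)<4ir_T,\ 2^j|R(x)-\xi_T|\le D^i\},
\]
and let $w_i=\#\cN_i$. These sets increase with $i$ and decrease with $j$.

An interval $I$ attaining $\mass(x,j)$ has $\delta/2<\dens(x,I)\le1$, and so $1+2^j\dist(R(x),I)\le D$. Therefore $w_1\ge1$. If $T\in\cN_{M+1}(x,j)$, then $B(x,2^{j+1})\subset B_T$. Since $B(x,2^{j+1})\not\subset\Omega_\delta$, we get $w_{M+1}\le C_1\delta^{-2}<\Gamma^M$.

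Partition $\cE^\delta$ according to the integer parts of $\log_\Gamma w_1,\dots,\log_\Gamma w_{M+1}$. There are $O(1)$ classes, and by monotonicity their sections are intervals. Fix a class $\cE'$. By the pigeonhole principle there are $i\le M$ and $l\ge0$ with
\[
\Gamma^l\le w_i\le w_{i+1}<\Gamma^{l+1}\qquad\text{on }\cE'.
\]
Put $H=D^i\lesssim\delta^{-1/M}$ and $\varpi=\Gamma^{-l-1}\le\frac12$.

Mark each top independently with probability $\varpi$. Independently of this, choose $t_1,t_2$ independently and uniformly in $(0,1)$. For a marked top $T$, let $\cF_T$ consist of the $(x,j)\in\cE'$ such that
\begin{itemize}
\item $T\in\cN_i(x,j)$, and no other member of $\cN_{i+1}(x,j)$ is marked;
\item $t_1\Gamma\varpi w_i\le1$ and $4t_2(1-\varpi)^{w_{i+1}-1}\le1$.
\end{itemize}
Note that $\Gamma\varpi w_i\ge1$ and $4(1-\varpi)^{w_{i+1}-1}\ge4(1-\varpi)^{1/\varpi}\ge1$. The first condition holds for some marked $T$ with probability $w_i\varpi(1-\varpi)^{w_{i+1}-1}$. Hence each pair of $\cE'$ lies in the disjoint union $\bigcup_T\cF_T$ with probability exactly $1/(4\Gamma)$, and
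\begin{equation}\label{average}
\cS_{\cE'}h=4\Gamma\,\mathbb E\sum_TF_T,\qquad F_T=\cS_{\cF_T}h .
\end{equation}

Fix an outcome, and keep only the tops with $\cF_T\ne\emptyset$. For fixed $x$, each of the four requirements above confines $j$ to a half-line. So $\cF_T$ is a tree with frequency $\xi_T$ and width $H$. Since $\cN_i(x,j)\subset\cN_{i+1}(x,j')$ for $j'\le j$, the projections of different trees to $X$ are disjoint. By Lemma \ref{tree},
\begin{equation}\label{diag}
\sum_T\|F_T\|_2^2\lesssim H^{2C_0}\delta^{2\gamma}\|g\|_p^p .
\end{equation}

\emph{Step 3. Almost orthogonality.} Let $T\ne T'$ and $r_{T'}\le r_T$. We show that
\begin{equation}\label{offdiag}
|\langle F_T,F_{T'}\rangle|\lesssim\delta^4\mu(B_{T'})^{1/2}\big(\|F_{T'}\|_2+\|\chi_{B_{T'}}F_T\|_2\big).
\end{equation}
The term $F_{T,j}$ of scale $j$ in $F_T$ is supported in
\[
U_{T,j}=\bigcup_{x\in\cF_T(j)}B(x,2^{j+1})\subset B_T,
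\]
and so is its image under any polynomial in $L$. Put $\Delta=|\xi_T-\xi_{T'}|$. We have
\begin{equation}\label{separated}
U_{T,j}\cap U_{T',j'}\ne\emptyset\quad\Longrightarrow\quad\min\{2^j,2^{j'}\}\,\Delta\ge(D-1)H .
\end{equation}
This statement is symmetric in the two trees, so to prove it we may assume $j'\le j$. There are $x\in\cF_T(j)$ and $x'\in\cF_{T'}(j')$ with $d(x,x')<4\cdot2^j\le4r_T$. Thus $d(x',x_T)<4(i+1)r_T$. The marked top $T$ does not belong to $\cN_{i+1}(x',j')$, so $2^{j'}|R(x')-\xi_T|>DH$. On the other hand $2^{j'}|R(x')-\xi_{T'}|\le H$. This proves \eqref{separated}.

We may assume that $W=\bigcup_jU_{T,j}\cap\bigcup_jU_{T',j}$ is not empty. Then $W\subset B_{T'}$ and $r_{T'}\Delta\ge H$. Let
\[
v(\la)=\frac{\la^2-\xi_T^2}{\xi_{T'}^2-\xi_T^2}.
\]
Expanding $(v+(1-v))^{2N}$, we write $1=P_1+P_2$, where $P_1$ and $P_2$ are real polynomials in $v$, divisible by $v^N$ and $(1-v)^N$ respectively. Regarding them as even polynomials in $\la$, we have
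\begin{equation}\label{bezout}
\langle F_T,F_{T'}\rangle=\langle\chi_WP_1(A)F_T,F_{T'}\rangle+\langle F_T,\chi_WP_2(A)F_{T'}\rangle .
\end{equation}
By \eqref{separated}, only scales with $\varepsilon_j:=H/(2^j\Delta)\le2/D$ contribute to $\chi_WP_1(A)F_T$. For such $j$, and $2^j|R-\xi_T|\le H$, the inequality $\xi_T+\xi_{T'}\ge\max\{\xi_T,\Delta\}$ gives
\[
|v|+2^{-j}|v'|+4^{-j}|v''|\lesssim\varepsilon_j\big(1+2^j\big||\la|-R\big|\big)^2 .
\]
Hence $P_1m_{j,R}$ is $\varepsilon_j^NH^\alpha(1+2^j\xi_T)^{-\alpha}$ times a bump of scale $j$ at $R$, and it has range $2^j$. Let $B$ be a ball of radius at least $2^j$. On $B$ the function $P_1(A)F_{T,j}$ depends only on $h\chi_{3B}$. So \eqref{single} and \eqref{treedens} give
\[
\|\chi_BP_1(A)F_{T,j}\|_2\lesssim_N\varepsilon_j^NH^C\mu(B)^{1/2},
\]
with $C$ independent of $N$. We take $B=B_{T'}$, enlarged if necessary by the factor $2^j/r_{T'}\le1/\varepsilon_j$. Summing in $j$,
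\[
\|\chi_WP_1(A)F_T\|_2\lesssim_ND^{n/2-N}H^C\mu(B_{T'})^{1/2}\lesssim\delta^4\mu(B_{T'})^{1/2}
\]
if $N$ is large in terms of $M$. The same argument, with $1-v$ in place of $v$, bounds $\chi_WP_2(A)F_{T'}$. Now \eqref{bezout} gives \eqref{offdiag}.

\emph{Step 4. Summation.} Only tops with $B_T\cap B_{T'}\ne\emptyset$ interact. If also $r_{T'}\le r_T$, then $B_{T'}\subset3B_T$. Since $B_{T'}\not\subset\Omega_\delta$, each $T'$ has at most $C_1\delta^{-2}$ such partners $T$, counting $T'$ itself. In particular the balls $B_{T'}$ overlap at most $C_1\delta^{-2}$ times. By \eqref{offdiag}, \eqref{count} and the Cauchy--Schwarz inequality,
\[
\sum_{T\ne T'}|\langle F_T,F_{T'}\rangle|\lesssim\delta^4\big(\delta^{-3}\|g\|_p^p\big)^{1/2}\Big(\delta^{-2}\sum_T\|F_T\|_2^2\Big)^{1/2}\le\delta^3\|g\|_p^p+\sum_T\|F_T\|_2^2 .
\]
Together with \eqref{average} and \eqref{diag}, this gives
\[
\|\cS_{\cE^\delta}h\|_2\lesssim\delta^{\gamma-(C_0+2)/M}\|g\|_p^{p/2}.
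\]
Since $C_0$ does not depend on $M$, we may choose $M\ge2(C_0+2)/\gamma$. This proves \eqref{level} and the proposition. \qed

\subsection{The case $q=2$}\label{q2}
Assume \eqref{LC}. We show that $\cS^*$ is of restricted weak type $(r,r)$ for some $r<2$, uniformly in $R$, $J$ and $j_-$. Passing to the limit as before and interpolating with some $q>2$ then completes the proof of Theorem A.

Fix $p<p_1<2$. Then $(\mathrm{LC}_{p_1}^{\theta\alpha})$ holds for some $\theta<1$. We claim that for every tree $\cF$ of width $H$, the operator $U=\cS_\cF^*$ is of weak type $(p_1,p_1)$ with norm $O(H^C)$. The proof is a Calder\'on--Zygmund argument of the kind used in \cite{BK}.

Lemma \ref{tree}, with $g=\chi_G$ and $\delta=1$, shows that $U$ is of weak type $(2,2)$ with norm $O(H^{C_0})$. Let $U_j$ be the term of scale $j$ in $U$. It enlarges supports by at most $2^j$, and by \eqref{mj} and \eqref{singledual},
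\begin{equation}\label{Uj}
\|U_jf\|_2\lesssim_aH^{a+\alpha}\omega_j\big\|(1+2^j|A-\xi|)^{-a}f\big\|_2 .
\end{equation}
Apply this to each $f\chi_{X_{j,z}}$, and use H\"older's inequality together with \eqref{adm} and \eqref{local} for the exponents $(p_1,\theta\alpha)$. We get $\|U_j\|_{p_1\to p_1}\lesssim H^C\omega_j^{1-\theta}$. If $\alpha>0$, this disposes of the scales with $2^j\xi>1$. So in all cases we may assume that $\omega_j\sim1$ for $j\le m_1$, the largest scale of the tree.

We must show that $\mu\{|Uf|>1\}\lesssim H^C\|f\|_{p_1}^{p_1}$. We may assume that $O=\{\fM_{p_1}f>1\}$ is not all of $X$. Fix an integer $N>n$. A Whitney covering of $O$ (see \cite[Chapter III]{CW}) gives $f=f\chi_{X\setminus O}+\sum b_i$, where $b_i$ is supported in $B_i=B(x_i,2^{l_i})$, $\|b_i\|_{p_1}^{p_1}\lesssim\mu(B_i)$, and the balls $(N+3)B_i$ lie in $O$ and have bounded overlap. Put $b_i'=(1-\Phi_{l_i}(A))^Nb_i$ if $l_i\le m_1$, and $b_i'=b_i$ otherwise. Then $b_i-b_i'$ is supported in $(N+3)B_i$, and $\|b_i-b_i'\|_2^2\lesssim\mu(B_i)$. Hence
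\[
\Big\|f-\sum_ib_i'\Big\|_2^2\lesssim\|f\|_{p_1}^{p_1},
\]
and this part is handled by the weak type $(2,2)$ bound. Off $O$, the function $U_jb_i'$ vanishes unless $l_i<j\le m_1$. In that case \eqref{Phi} and \eqref{Uj} with $a=\beta+N$ give
\[
\|U_jb_i'\|_1\lesssim V(x_i,2^j)^{1/2}\|U_jb_i'\|_2\lesssim H^C2^{N(l_i-j)}V(x_i,2^j)\lesssim H^C2^{(N-n)(l_i-j)}\mu(B_i).
\]
Summing in $j$ and $i$ proves the claim.

Now let $G_1,G$ be bounded sets of positive measure, let $|f|\le\chi_{G_1}$, and put $t=\mu(G_1)/\mu(G)$. Carry out the construction of Section \ref{proofmain} for $g=\chi_G$. For a suitable constant $C_2$, the set
\[
G'=G\setminus\big(\Omega\cup\{\fM_1\chi_{G_1}>C_2t\}\big)
\]
has measure at least $\mu(G)/4$. Let $|h|\le\chi_{G'}$. If $F_T\ne0$, then $B_T$ meets $G'$, so $\mu(G_1\cap B_T)\le C_2t\mu(B_T)$. The claim gives
\[
|\langle F_T,f\rangle|\le\int_{B_T}|\cS_{\cF_T}^*(f\chi_{B_T})|\,d\mu\lesssim H^Ct^{1/p_1}\mu(B_T).
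\]
Combining this with \eqref{count} and \eqref{average}, and also using \eqref{level}, we obtain
\[
|\langle\cS_{\cE^\delta}h,f\rangle|\lesssim\mu(G)\min\{\delta^{-C}t^{1/p_1},\,\delta^{\gamma/2}t^{1/2}\}\le\mu(G)\,\delta^{\gamma/4}t^{1/r}
\]
for a fixed $r\in(p_1,2)$. Summing in $\delta$ gives $\int_{G'}|\cS^*f|\,d\mu\lesssim\mu(G_1)^{1/r}\mu(G)^{1/r'}$. Taking $G$ inside a level set of $|\cS^*f|$ yields the restricted weak type estimate. \qed

\section{Restriction and cluster estimates and maximal bounds}

Covering $[\la,\la+1/r)$ by intervals of length $N^{1-\kappa}$, where $N=\lceil\la+1/r\rceil$, we see by orthogonality that \eqref{SC} implies
\begin{equation}\label{cluster}
\|E_A[\la,\la+1/r)\|_{p\to2}\lesssim r^{-n\gamma}(rN)^{n\gamma-1/2}(1+rN^{1-\kappa})^{1/2}.
\end{equation}

\subsection{Proof of Theorem B}
In case (a), apply \eqref{Rp} to the characteristic function of $[\la,\la+1/r)$ with $R=\la+1/r$. This gives \eqref{LC} with $\alpha=\alpha(p)$. In case (b) and for $r\le1$, we have $rN\sim1+\la r$, so \eqref{cluster} gives the same conclusion. For $r>1$ it follows from \eqref{cluster} with $r=1$, since $V(x,r)\sim1$. Theorem A applies in both cases. \qed

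The same test function shows that the condition $(\mathrm{ST}^s_{p,2})$, $2\le s\le\infty$, of \cite{COSY,CLSY}, namely
\[
\|F(A)\chi_{B(x,r)}\|_{p\to2}\lesssim V(x,r)^{-\gamma}(Rr)^{n\gamma}\|F(R\,\cdot)\|_s,\qquad\operatorname{supp}F\subset[0,R],\ r\ge1/R,
\]
implies \eqref{LC} with $\alpha=\max\{n\gamma-1/s,0\}$. So Theorem A also contains the endpoint form of \cite[Theorem 4.1]{CLSY}.

\subsection{Proof of Theorem C}
Fix $2<q\le p'$ with $q<\infty$, and write $\theta=\theta_q$. We prove that $S_*^a(L)$ maps $L^{q,1}$ to $L^q$, and $L^2$ to $L^{2,\infty}+L^q$, for every $a\ge\theta\alpha$. Part (i) is the case $a=\theta\alpha$. Part (ii) for $q>2$ follows by taking $a=\alpha$ and interpolating between two values of $q$. Almost everywhere convergence follows as in Theorem A.

Let $m_{j,R}$ be the pieces of the multiplier of order $a$, and let $J(R)$ be the largest integer with $2^{J(R)}\le(1+R)^{\kappa-1}$. If $r=2^j$ with $j\le J(R)$, then
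\[
1\le rN\lesssim(1+2^jR)(1+2^j|\la-R|),\qquad rN^{1-\kappa}\lesssim(1+2^j|\la-R|)^{\kappa-1}.
\]
So \eqref{cluster} gives the hypothesis of Lemma \ref{lemadm} with $\xi=R$ and $\beta=\alpha+\kappa$. By interpolation with $L^2$, that hypothesis also holds with $(q',a)$ in place of $(p,\alpha)$. Hence \eqref{dual} applies, and $\sup_R|\sum_{j\le J(R)}m_{j,R}(A)f|$ is bounded from $L^{q,1}$ to $L^q$ and from $L^2$ to $L^{2,\infty}$.

It remains to treat $\tau_R=\sum_{j>J(R)}m_{j,R}$. Put $\rho=2^{J(R)+1}$, so that $\rho\ge1$ and $1+R\rho\sim(1+R)^\kappa$. By \eqref{mj} if $a>0$, and by \eqref{zero} if $a=0$, every interval $I\subset[0,\infty)$ satisfies
\[
\sup_I|\tau_R|+\Var_I\tau_R\lesssim_b(1+R)^{-\kappa a}(1+\rho\dist(R,I))^{-b},\qquad b>0 .
\]
Let $I_l=[l^{1/\kappa},(l+1)^{1/\kappa})$, $l=0,1,\dots$. Since $|\la^\kappa-R^\kappa|\lesssim(1+\rho|\la-R|)^\kappa$, we get
\[
\sup_{I_l}|\tau_R|+\Var_{I_l}\tau_R\lesssim(1+l)^{-a}(1+|l-R^\kappa|)^{-2}.
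\]
Let $\mathcal C_lf$ be the lattice supremum of $|E_A(I)f|$ over intervals $I\subset I_l$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\sup_R|\tau_R(A)f|\lesssim\Big(\sum_l(1+l)^{-2a}(\mathcal C_lf)^2\Big)^{1/2}.
\]

We use the theorem of Christ and Kiselev \cite{CK} in the following form: if $T:\ell^2\to L^q$ is bounded and $q>2$, then $c\mapsto\sup_m|T(c\chi_{[1,m]})|$ is bounded, with norm at most $C_q\|T\|$. Apply it to $Tc=\sum c_if_i/\|f_i\|_2$, where the $f_i$ are the non-zero projections of $f$ for a finite partition of $I_l$ into consecutive intervals. With \eqref{SC} and interpolation, this gives
\[
\|\mathcal C_lf\|_q\lesssim\|E_A(I_l)\|_{2\to q}\|E_A(I_l)f\|_2\lesssim(1+l)^{\theta(n\gamma/\kappa-1/2)}\|E_A(I_l)f\|_2 .
\]
Since $n\gamma-\kappa/2-\kappa\alpha\le-\sigma$, Minkowski's inequality and the spectral theorem yield
\[
\Big\|\sup_R|\tau_R(A)f|\Big\|_q\lesssim\|(1+L)^{-\theta\sigma/2}f\|_2\le\|f\|_2^{1-\theta}\|(1+L)^{-\sigma/2}f\|_2^\theta .
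\]
The right side is at most $\|f\|_2$. If $|f|\le\chi_G$, it is $O(\mu(G)^{1/q})$ by \eqref{apriori}, which gives the bound on $L^{q,1}$. \qed

\section{Applications}

\subsection{Euclidean space, compact manifolds and asymptotically conic manifolds}
Let $1\le p\le q_n'$. The Stein--Tomas theorem is \eqref{Rp} for $-\Delta$ on $\RR^n$. Sogge \cite{So} proved $(\mathrm{SC}^1_p)$ for the Laplace--Beltrami operator on a closed manifold. Guillarmou, Hassell and Sikora \cite{GHS} proved \eqref{Rp} for non-negative operators $-\Delta_g+\mathcal V$ on nontrapping asymptotically conic manifolds of dimension $n\ge3$. There $\mathcal V$ is smooth on the compactification and vanishes to third order at its boundary, and the operator has no eigenvalues and no resonance at zero. Theorem B gives the following.

\begin{cor}
Let $L$ be one of these operators, in dimension $n\ge2$, and let $2(n+1)/(n-1)\le q<\infty$. Then $S_*^{\alpha(q)}(L)$ maps $L^{q,1}$ to $L^q$.
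\end{cor}

\subsection{The harmonic oscillator}
Let $L=-\Delta+\mathcal V$ on $\RR^n$, $n\ge3$, where $\mathcal V\sim|x|^2$, $|\nabla\mathcal V|\sim|x|$ and $|\partial^2\mathcal V|\lesssim1$. Koch and Tataru \cite[Theorem 4]{KT} proved $(\mathrm{SC}^2_p)$ for $1\le p\le2n/(n+2)$; see also \cite[Section 6.3]{CLSY}.

\begin{cor}
For $2n/(n-2)\le q<\infty$, the operator $S_*^{\alpha(q)}(L)$ maps $L^{q,1}(\RR^n)$ to $L^q(\RR^n)$.
\end{cor}

\begin{proof}
We verify \eqref{apriori} for $p=q'$ and $\nu=0$, so that $\sigma=n\gamma<n/2$. By the Feynman--Kac formula, $(1+L)^{-\sigma/2}$ is pointwise dominated by $(1+L_0)^{-\sigma/2}$, where $L_0=-\Delta+c|x|^2$. The operator $(1+L_0)^{-\sigma/2}(1+|x|)^\sigma$ is bounded on $L^2$. For integer $\sigma$ this follows by writing each $x_i$ in terms of creation and annihilation operators, and in general by interpolation. So for $|f|\le\chi_G$,
\[
\|(1+L)^{-\sigma/2}f\|_2^2\lesssim\int_G|x|^{-2n\gamma}\,dx\lesssim|G|^{1-2\gamma}=|G|^{2/p'} .
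\]
Now apply Theorem C.
\end{proof}

\subsection{Bessel operators and sharpness}
For real $n>1$, let $L_n=-\partial_x^2-\frac{n-1}x\partial_x$ on $((0,\infty),x^{n-1}dx)$, with the Neumann condition at $0$. This operator satisfies \eqref{FS}. It is diagonalized by the Hankel transform, whose kernel is $O((1+tx)^{-(n-1)/2})$ and whose Plancherel measure is $c\,t^{n-1}dt$. By H\"older's inequality, for $B=B(x_0,r)$,
\begin{equation}\label{bessel}
\|E_A[\la,\la+1/r)\chi_B\|_{p\to2}\lesssim r^{-1/2}\big\|(t^{-1}+x)^{-\frac{n-1}2}\big\|_{L^{p'}(B)},\qquad t=\la+1/r .
\end{equation}

\begin{prop}\label{sharp}
Let $1<p<2$ and $\alpha>0$, and define $n$ by $\alpha=n\gamma-1/2$. Then $L_n$ satisfies \eqref{LC}. If $S_1^a(L_n)$ maps $L^{p',s}$ to $L^{p',\infty}$, where $0\le a\le\alpha$ and $1\le s\le\infty$, then $a=\alpha$ and $s=1$.
\end{prop}

\begin{proof}
If $x_0\ge2r$, then $\mu(B)\sim rx_0^{n-1}$, and the right side of \eqref{bessel} is $O(\mu(B)^{-\gamma})$. If $x_0<2r$, then $\mu(B)\sim r^n$. Since $\alpha>0$, the norm in \eqref{bessel}, taken over the whole half-line, equals $Ct^\alpha$. As $r^{-1/2}t^\alpha=r^{-n\gamma}(1+\la r)^\alpha$, \eqref{LC} follows.

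Let $f$ be an even Schwartz function whose Hankel transform equals $1$ on $[0,1]$. By duality, the assumed mapping property forces $S_1^a(L_n)f\in L^{p,s'}$. Sonine's formula and the asymptotics of Bessel functions give, as $x\to\infty$,
\[
S_1^a(L_n)f(x)=c\,x^{-n/2-a}J_{n/2+a}(x)=c'x^{-n/p+\alpha-a}\big(\cos(x-c'')+O(1/x)\big),\qquad c'\ne0 .
\]
This function lies in $L^{p,s'}(x^{n-1}dx)$ only if $a=\alpha$ and $s'=\infty$.
\end{proof}

If instead $2<p'<2n/(n-1)$, then \eqref{bessel} gives $(\mathrm{LC}^0_p)$. Theorem A then recovers, for $2\le q<2n/(n-1)$, the theorem of Kanjin \cite{Ka} and Prestini \cite{P} on partial Hankel integrals.

\subsection{Divergence form operators on the line}
Let $a$ be a function of bounded variation on $\RR$ with $0<c\le a\le1$, and let $L=-\frac d{dx}a\frac d{dx}$. This operator satisfies \eqref{FS}.

\begin{cor}
For $2\le q<\infty$ and $f\in L^q(\RR)$ we have $\|S_*^0(L)f\|_q\le C\|f\|_q$, and $E_A[0,R)f\to f$ almost everywhere.
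\end{cor}

\begin{proof}
By Theorem A it suffices to prove $(\mathrm{LC}^0_1)$. This follows by duality once we show that $\|f\|_\infty^2\lesssim r^{-1}\|f\|_2^2$ whenever $f=E_A[\la,\la+1/r)f$.

For $\la\le1/r$, use $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$. For $\la>1/r$ we use a classical energy identity; compare \cite{BP}. Put $v=(L-\la^2)f$. Then $\|v\|_2\le3\la r^{-1}\|f\|_2$ and $\|af'\|_2\le2\la\|f\|_2$. Both $f$ and $af'$ belong to $H^1(\RR)$, and in the sense of measures
\[
d\big(\la^2a|f|^2+|af'|^2\big)=\la^2|f|^2\,da-2\operatorname{Re}(af'\bar v)\,dx .
\]
Integrating over $(-\infty,x)$ gives
\[
c|f(x)|^2\le\int_{(-\infty,x)}|f|^2\,|da|+12r^{-1}\|f\|_2^2 .
\]
Gronwall's inequality for the finite measure $|da|$ finishes the proof.
\end{proof}

\end{document}
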